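# Spatial solitons sustained by the pump alone in a semiconductor microresonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a shaped optical pump can reduce the holding intensity of semiconductor resonator solitons to zero, without a saturable absorber or external feedback. For every linewidth enhancement factor, carrier lifetime and nonzero diffusion constant, we construct three parallel pump stripes on which the two-dimensional field–carrier equations have bright solitons. These are nonlinearly stable and coexist with a stable dark state. They can sit anywhere along the stripes and can be switched on and off. A uniform pump cannot achieve this.

---

A bright resonator soliton needs a supply of energy and a mechanism that keeps its background dark. In semiconductor microresonators it is usually sustained by a coherent holding beam [1]. Taranenko and Weiss found that optical pumping lowers the intensity required of this beam [2], and solitons were later observed in amplifiers and injected lasers [3]. To our knowledge, mobile solitons without a holding beam have always required an added element: frequency-selective feedback [4] or a saturable absorber [5]. A small pump spot by itself gives a pinned mode [6], which can be bistable [7] but has no freedom of position.

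Here we show that the resonator model of [2] needs neither a holding beam nor an added element. Three coupled pump stripes turn ordinary gain saturation into self-focusing, nonlinear gain and higher-order loss. Related effects of mode coupling are known in dual-core guides and coupled lasers [8]. The balance that selects our soliton is that of Fauve and Thual, whose stability in the cubic–quintic Ginzburg–Landau equation was analyzed by Kapitula and Sandstede [9]. Bengel proved nonlinear stability of one-dimensional driven Kerr solitons by resolvent estimates [10]. What is new is the construction for a single gain medium with arbitrary parameters, and the proof for the full two-dimensional equations with slow carriers.

We use the model of Ref. [11], Eq. (1), for a resonator that has a lasing threshold ($\operatorname{Im}\alpha>0$). In the notation of that paper, let $m=C\operatorname{Im}\alpha\,(N-1)-1$ be the net gain and $a=-\operatorname{Re}\alpha/\operatorname{Im}\alpha$ the linewidth enhancement factor. Let $q=(P-P_{\rm th})/(P_{\rm th}-P_{\rm tr})$, where $P_{\rm tr}$ and $P_{\rm th}$ are the transparency and threshold values of a uniform pump. Measuring time in field lifetimes and removing a constant frequency gives

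$$
E_t=i\nabla^2E-i\beta mE+F,\qquad m_t=\gamma\left[q-m-(1+m)|E|^2+d\nabla^2m\right],\qquad \beta=a+i. \tag{1}
$$

Here $F$ is the injected field, $\gamma$ the carrier decay rate and $d$ the diffusion constant. Except during switching, $F=0$.

A uniform pump is not enough. Exponential stability of its dark state requires $q<0$. The maximum principle then gives $m\le\max(q,-1)+{\rm const}\cdot e^{-\gamma t}$. Since $\frac{d}{dt}\int|E|^2=2\int m|E|^2$, every field of finite power dies out. At most one direction of continuous translation can therefore remain, and we show that one does.

Let $q=q(y)$ and $K=1-d\partial_y^2$. The dark state is $E=0$, $m=m_0=K^{-1}q$. Distances are measured in $H^2(\mathbb R^2)$ for both $E$ and $m-m_0$.

**Theorem.** *Let $a\in\mathbb R$, $\gamma>0$ and $d>0$. There are smooth profiles $q(y)$, with $\sup|q|$ arbitrarily small, for which Eq. (1) with $F=0$ has a solution*
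$$E=e^{-i\mu t}E_s(x,y),\qquad m=m_0(y)-n_s(x,y),\qquad E_s,n_s\in H^2,\quad E_s\ne0,$$
*with the following properties.*

1) *It is self-localized: it decays exponentially in $x$, and all its translates in $x$ are solutions.*
2) *It is stable: a solution starting at a small distance $\varepsilon$ converges exponentially to a copy of it, shifted in position and phase by $O(\varepsilon)$.*
3) *The dark state is also nonlinearly exponentially stable.*
4) *Address pulses $F$ of finite duration and energy switch it on and off.*
5) *It persists, with properties 2)–4), under small changes of $a$ and small smooth changes of $q(y)$.*

The proof first constructs a pump with a suitable transverse mode and then builds the soliton on that mode.

Let $V(y)$ be real and smooth, approaching a constant exponentially together with its derivatives, and put $h=-\partial_y^2+\beta V$. We call $V$ *admissible* if $h$ has an algebraically simple real eigenvalue $z_0$ and the rest of its spectrum lies in $\operatorname{Im}z\le-2\sigma<0$. Since $h$ is complex symmetric, we can normalize the eigenfunction by $\int\psi^2dy=1$. Put

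$$\Pi f=\psi\int\psi f\,dy,\qquad S(z)=(h-z)^{-1}(1-\Pi).$$

The kernel of $(-\partial_y^2-z)^{-1}$ is bounded by $1/(2|z|^{1/2})$, so the Born series converges for large $|z|$. Hence $S(z)$ is uniformly bounded on $\operatorname{Im}z\ge-\sigma$ in $L^2$, and also in $H^2$ because it commutes with $h$. Define

$$
\begin{aligned}
&n_1=K^{-1}[(1+V)|\psi|^2],\qquad \psi_3=\beta S(z_0)(n_1\psi),\\
&n_2=K^{-1}[2(1+V)\operatorname{Re}(\bar\psi\psi_3)-n_1|\psi|^2],\\
&c_3=\beta\!\int\!\psi^2n_1,\qquad c_\tau=\beta\!\int\!\psi^2K^{-1}n_1,\qquad c_5=\beta\!\int\!\psi(n_1\psi_3+n_2\psi),\\
&R=\operatorname{Re}c_3,\qquad Q=\operatorname{Im}c_5-\tfrac12dR\operatorname{Im}c_\tau .
\end{aligned} \tag{2}
$$

As will appear below, $R$ measures self-focusing, $-\operatorname{Im}c_3$ nonlinear gain, $Q$ higher-order loss, and $\operatorname{Re}c_\tau$ the friction exerted by the carriers.

**Lemma.** *There is a continuous family of admissible profiles $V_\vartheta$, $-1\le\vartheta\le1$, along which $R$, $Q$ and $\operatorname{Re}c_\tau$ are positive, while $\operatorname{Im}c_3$ has opposite signs at the two ends. Moreover, $\sup|KV_\vartheta|$ can be made arbitrarily small.*

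*Proof.* First replace $K$ and $1+V$ by $1$ in (2), and drop the last term of $n_2$. The resulting coefficients $\hat c_3,\hat c_5$ are those of the expansion $z=z_0-\hat c_3I-\hat c_5I^2+\dots$ for the problem

$$hu-\beta I|u|^2u=zu,\qquad \int\psi u=1. \tag{3}$$

They do not change when a constant is added to $V$.

(a) Start with one stripe. Let $\tau$ be the positive root of $\tau^2-3a\tau-2=0$, and put $s=1-i\tau$ and $v=3\tau\operatorname{sech}^2y$. Then $\beta v=-s(s+1)\operatorname{sech}^2y$ is a Pöschl–Teller potential [12]. Its eigenvalues $-k^2$ with $\operatorname{Re}k>0$ are the poles of $\Gamma(k-s)\Gamma(k+s+1)$. The only one is $-s^2$, with imaginary part $2\tau$. The rest of the spectrum is $[0,\infty)$.

The eigenfunction is $\varphi=N_0\operatorname{sech}^sy$, the chirped profile of Pereira and Stenflo [12]. Because $\int\operatorname{sech}^{2s}y\,dy=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)\neq0$, the eigenvalue is algebraically simple and we can take $\int\varphi^2=1$. Then

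$$c:=\beta\!\int\!\varphi^2|\varphi|^2=|N_0|^2\frac{2s\beta}{2s+1},\qquad \operatorname{Im}c=|N_0|^2\frac{22+10\tau^2}{3(9+4\tau^2)}>0 .$$

We also have
$$\beta\!\int\!\varphi^2v=-\frac{2s^2(s+1)}{2s+1},\qquad \beta\!\int\!\varphi^2(2v+yv')=-2s^2 .$$
The ratio of these two numbers is not real. So for each $e\in\mathbb C$ there is a real combination $v_e$ of $v$ and $yv'$, real-linear in $e$, with $\beta\int\varphi^2v_e=e$. Thus the height and width of a stripe control its complex detuning.

(b) Now take three stripes. With $\nu=e^{-L}$, $e_{-1}=e_1$ and $L$ large, let
$$\hat V=\sum_{j=-1}^{1}(v+\nu v_{e_j})(y-jL),\qquad \hat h=-\partial_y^2+\beta\hat V .$$
Write $v_j$ and $\varphi_j$ for the translates of $v$ and $\varphi$ by $jL$. Let $G$ be the free resolvent and $G_j$ the resolvent for $\beta v_j$ alone.

Work in $\operatorname{Im}z\ge\tau$, outside a small disc about $-s^2$. There $G+\sum_j(G_j-G)$ inverts $\hat h-z$ up to the error $-\beta^2\sum_{k\ne j}v_kGv_jG_j+O(\nu)$. The explicit kernel of $G$ shows that this error tends to zero uniformly in $z$ as $L\to\infty$. So $\hat h$ has no spectrum in this region, and its spectral projection $\mathcal P$ for the disc has rank three.

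Since $(\hat h+s^2)\varphi_j=O(\nu)$, we have $\mathcal P\varphi_j=\varphi_j+O(\nu)$ in $H^2$, and
$$\int(\mathcal P\varphi_i)(\hat h+s^2)\mathcal P\varphi_j=\int\varphi_i(\hat h+s^2)\varphi_j+O(\nu^2).$$
The diagonal elements are $\nu e_j+o(\nu)$, and the corner elements are $o(\nu)$. For neighbors, dominated convergence and $\beta v\varphi=\varphi''-s^2\varphi$ give
$$\beta\int\varphi_0v_0\varphi_1=-2sN_0^24^se^{-sL}(1+o(1)).$$
Let $L\to\infty$ with $\tau L$ fixed modulo $2\pi$. In the basis $\mathcal P\varphi_j$,

$$\nu^{-1}(\hat h+s^2)\to M=\begin{pmatrix}e_1&\kappa&0\\ \kappa&e_0&\kappa\\0&\kappa&e_1\end{pmatrix},$$

where $|\kappa|\ne0$ is fixed and $\arg\kappa$ is at our disposal.

Take $\psi$ to continue a simple eigenvector of $M$. The reduced resolvent is $O(1)$ off the range of $\mathcal P$, and the overlaps of the $\varphi_j$ tend to zero. Therefore $\hat c_3$ and $\nu\hat c_5$ converge to the corresponding coefficients of the three-site problem

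$$(Mu)_j-cI|u_j|^2u_j=zu_j. \tag{4}$$

The convergence is uniform on compact parameter sets on which the eigenvalue stays simple.

(c) For $r\neq0$ choose $e_0=-2\kappa r$ and $e_1=-\kappa/r$. Put $w=2r^2$, $p=|r|^2$ and $\Omega=\kappa/r$. Then $(r,1,r)$ is a null vector of $M$, and the other eigenvalues are $-\Omega$ and $-\Omega(1+w)$. The null vector has the highest gain if

$$\operatorname{Im}\Omega>0,\qquad \operatorname{Im}[\Omega(1+w)]>0. \tag{5}$$

Write $u=u_0(re^\theta,1,re^\theta)$ and $I_0=I|u_0|^2$. Equation (4) becomes
$$z=\Omega w(e^\theta-1)-cI_0=\Omega(e^{-\theta}-1)-cpI_0e^{2\operatorname{Re}\theta}.$$
Equating the two expressions gives $\theta=\theta_1I_0+\dots$ with $\theta_1=c(1-p)/[\Omega(1+w)]$. Adding $w$ times the second to the first gives $z=-z_1I_0-z_2I_0^2+\dots$, where

$$z_1=\frac{c(1+wp)}{1+w},\qquad z_2=\frac{w}{1+w}\left(2cp\operatorname{Re}\theta_1-\Omega\theta_1^2\right). \tag{6}$$

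The change of variable from $I$ to $I_0$ is real and increasing. So the limit of $\hat c_3$ is a positive multiple of $z_1$. When $z_1$ is real, the limit of $\nu\operatorname{Im}\hat c_5$ is a positive multiple of $\operatorname{Im}z_2$.

For complex $\zeta$ of large modulus, the implicit function theorem gives a solution $p(\zeta)\approx\frac12$ of $2p|\zeta-pc|=|\zeta-c|$. Set $w=(c-\zeta)/(\zeta-pc)$. Then $|w|=2p$, as required, and
$$1+w=\frac{(1-p)c}{\zeta-pc},\qquad z_1=\zeta .$$
Take $\zeta$ large and positive. Then $\operatorname{Im}(1+w)>0$. Choose $\arg\kappa$ so that $\Omega(1+w)=-\Lambda$ with $\Lambda>0$. The first inequality in (5) holds, and (6) gives

$$z_2=\frac{(c-\zeta)(\zeta-pc-2p\operatorname{Re}c)}{\Lambda},\qquad \operatorname{Im}z_2=\frac{\operatorname{Im}c}{\Lambda}\left[(1+p)\zeta-4p\operatorname{Re}c\right]>0 .$$

A slight decrease of $\arg\kappa$ makes the second inequality in (5) hold too, and preserves the other strict inequalities.

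Now fix $\kappa$ and move $\zeta$ along a short vertical segment through its real value, parametrized by $\vartheta$. For a large fixed $L$ we obtain $\operatorname{Re}\hat c_3>0$ and $\operatorname{Im}\hat c_5>0$ along the segment, with $\operatorname{Im}\hat c_3$ of opposite signs at its ends. Subtracting from $\hat V$ the imaginary part of the leading eigenvalue makes $\hat V$ admissible.

(d) Finally put $V(y)=\epsilon\hat V(\sqrt\epsilon\,y)$. In the variable $\sqrt\epsilon\,y$, both $K$ and $1+V$ tend to $1$ as $\epsilon\to0$, and the last term of $n_2$ is of relative order $\epsilon$. Thus
$$c_3=\sqrt\epsilon\,(\hat c_3+O(\epsilon)),\qquad c_\tau=\sqrt\epsilon\,(\hat c_3+O(\epsilon)),\qquad c_5=\hat c_5+O(\epsilon),\qquad KV=O(\epsilon).$$
Any sufficiently small $\epsilon$ proves the lemma. ∎

We now set the pump slightly below the threshold of this mode. Fix $\omega_*\in(1,2)$ and put

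$$\ell_0=\frac{32Q}{15R^2},\qquad \ell=\omega_*(2-\omega_*)\ell_0 .$$

For each small $\eta>0$, the Lemma and the intermediate value theorem give a $\vartheta$ for which the first of the following equations holds. The second defines the pump:

$$\operatorname{Im}c_3=-\tfrac32R\ell_0\eta^2,\qquad q=K(V_\vartheta-\ell\eta^4). \tag{7}$$

**Proposition.** *For all sufficiently small $\eta$, the pump (7) satisfies the conclusions of the Theorem, and*

$$E_s=\eta\left[\sqrt{2\omega_*/R}\,\operatorname{sech}(\sqrt{\omega_*}\,\eta x)\,\psi(y)+o(1)\right]. \tag{8}$$

*The linearization has a semisimple double zero eigenvalue and two eigenvalues*

$$-8\ell_0\omega_*(\omega_*-1)\,\eta^4(1+o(1)),\qquad -\frac{32\,\omega_*^2\operatorname{Re}c_\tau}{15\gamma R}\,\eta^4(1+o(1)). \tag{9}$$

*The rest of its spectrum has real part at most $-\ell\eta^4/2$.*

*Proof.* Put $\delta=\eta^2$. By compactness it suffices to treat sequences $\delta\to0$ along which $\vartheta$ converges. Constants $C$ are independent of $\delta$.

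Set $X=\eta x$, $T=\delta t$, $E=\eta e^{-i\mu t}U$ and $m=m_0-\delta n$, with $\mu=z_0-\omega\delta-a\ell\delta^2$. With $D=\omega-\partial_X^2-i\delta\ell$, Eq. (1) becomes exactly

$$
\begin{aligned}
iU_T&=DU+\delta^{-1}(h-z_0)U-\beta nU,\\
(\delta/\gamma)\,n_T&=-(K-\delta d\partial_X^2)n+(1+V-\delta^2\ell-\delta n)|U|^2 .
\end{aligned} \tag{10}
$$

Write $U=A\psi+W$ with $\Pi W=0$. Projecting the first equation gives

$$iA_T=(\omega-\partial_X^2)A-R|A|^2A-\delta\mathcal F,\qquad \delta\mathcal F:=i\delta\ell A+\beta\!\int\!\psi nU\,dy-R|A|^2A. \tag{11}$$

(a) We first find a stationary solution. Let $Y^k$ be the space of even functions of $X$ with $\cosh(X/4)f\in H^k$, taking values in $\mathbb C$ or $H^2(\mathbb R_y)$. These spaces are algebras for $k\ge1$. The stationary equations for $W$ and $n$ are

$$W=\delta\beta\,S(z_0-\delta D)(nU),\qquad n=(K-\delta d\partial_X^2)^{-1}\left[(1+V-\delta^2\ell-\delta n)|U|^2\right].$$

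Both inverse operators are Fourier multipliers in $X$, analytic and uniformly bounded for wavenumbers with $|\operatorname{Im}k|\le\frac14$. For the first, the argument of $S$ either has imaginary part at least $-\sigma$ or has a large negative real part. So both are uniformly bounded on $Y^k$.

For $A$ in a bounded subset of $Y^4$, these equations define a contraction in the norm $\|W\|+\sqrt\delta\,\|n\|$. The resolvent identity, at the cost of two $X$-derivatives, gives in $Y^2$

$$
W=\delta\left(|A|^2A\,\psi_3+o(1)\right),\qquad
n=|A|^2n_1+\delta\left(|A|^4n_2+d\,(|A|^2)_{XX}K^{-1}n_1+o(1)\right). \tag{12}
$$

Thus $\mathcal F$ is a uniformly bounded and Lipschitz map from this subset to $Y^2$. Uniformly on compact sets, it converges to

$$\mathcal F_0(A)=\left[i\ell-\tfrac32iR\ell_0|A|^2+c_5|A|^4+dc_\tau(|A|^2)_{XX}\right]A .$$

At $\delta=0$, Eq. (11) has the solution $A_\omega=\sqrt{2\omega/R}\operatorname{sech}\sqrt\omega X$. On even functions its linearization has kernel and cokernel spanned by $iA_\omega$ [13]. For $\omega$ near $\omega_*$, a second contraction therefore solves the stationary equation up to a real multiple of $iA_\omega$. The solution is $A=A_\omega+O(\delta)$ in $Y^4$ and is continuous in $\omega$.

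Multiplying by $\bar A$ and integrating shows that this multiple vanishes exactly when $\operatorname{Im}\int\bar A\mathcal F=0$. We use
$$\int\operatorname{sech}^2=2,\qquad \int\operatorname{sech}^4=\tfrac43,\qquad \int\operatorname{sech}^6=\int[(\operatorname{sech}^2)']^2=\tfrac{16}{15}$$
to obtain the limiting net gain

$$\mathcal G(\omega):=-\frac{\operatorname{Im}\int A_\omega\mathcal F_0(A_\omega)}{\int A_\omega^2}=-\ell+\ell_0\,\omega(2-\omega). \tag{13}$$

It changes sign at $\omega_*$. So there is an exact stationary solution with $\omega\to\omega_*$. This proves (8) and property 1). The solution is smooth by elliptic regularity.

(b) Next we exclude unstable spectrum away from zero. A perturbation $\xi=(u,\tilde n)$ obeys $\xi_T=\mathcal L\xi$, that is,

$$
\begin{aligned}
iu_T&=Du+\delta^{-1}(h-z_0)u-\beta(nu+U\tilde n),\\
(\delta/\gamma)\,\tilde n_T&=-(K-\delta d\partial_X^2+\delta|U|^2)\tilde n+2(1+V-\delta^2\ell-\delta n)\operatorname{Re}(\bar Uu).
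\end{aligned} \tag{14}
$$

No parity is assumed. We complexify by treating $u$ and $\bar u$ as independent, and work in $L^2(\mathbb R^2)$. Write $u=b\psi+u_\perp$ with $\Pi u_\perp=0$, and let $\pi\xi=\mathbf b=(b,\bar b)$.

Consider $(\lambda-\mathcal L)\xi=f$, where $\operatorname{Re}\lambda\ge-\delta\ell/2$ or $|\lambda|\le\frac14$. The carrier operator $\delta\lambda/\gamma+K-\delta d\partial_X^2+\delta|U|^2$ has real part at least $\frac12$. The equation for $u_\perp$ is inverted by $\delta S(z_0-\delta D+i\delta\lambda)=O(\delta)$, and similarly for its conjugate. A Neumann series thus eliminates $\tilde n$, $u_\perp$ and $\bar u_\perp$, uniformly in $\lambda$, and leaves

$$\left[\lambda+\delta\ell-\mathcal A_0-B_\delta(\lambda)\right]\mathbf b=\pi f+O(\delta)f,\qquad \mathcal A_0=-i\operatorname{diag}(1,-1)(\omega-\partial_X^2). \tag{15}$$

Let $\rho=\operatorname{sech}(X/8)$. Every term of $B_\delta$ begins and ends with multiplication by $U$, $\bar U$ or $n$, each of which is $O(\rho^2)$. Hence $\|\rho^{-1}B_\delta\rho^{-1}\|\le C$.

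For large $|\lambda|$ in the half-plane, the free kernel gives
$$\|\rho(\lambda+\delta\ell-\mathcal A_0)^{-1}\rho\|\le C|\lambda|^{-1/2},$$
while the unweighted free resolvent is bounded by $2/(\delta\ell)$. So there is a $\Lambda_0$, independent of $\delta$, such that (15) is invertible for $|\lambda|\ge\Lambda_0$, with a bound independent of $\lambda$.

For $|\lambda|\le\Lambda_0$, let $\mathcal A=\mathcal A_0+B_0$ be the linearization of the cubic Schrödinger equation at $A_\omega$. The inverse carrier operator differs from $K^{-1}$ by $O(\delta)$ at the cost of two $X$-derivatives. Also $c_3=R+O(\delta)$, and $U=A_\omega\psi+O(\delta)$ in $Y^4$. Therefore

$$\|\rho^{-1}(B_\delta-B_0)\mathbf b\|_{L^2}\le C\delta\,\|\rho\mathbf b\|_{H^2}. \tag{16}$$

The resolvent of $\mathcal A$ is explicit [13]. Scale to $\omega=1$. Substitution shows that $\mathcal A\mathbf b=\lambda\mathbf b$ is solved by
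$$e^{ikX}\left((\tanh X-ik)^2,\ -\operatorname{sech}^2X\right),\qquad k^2=i\lambda-1 .$$
A second solution has the components exchanged and $k$ replaced by $k'$, where $k'^2=-i\lambda-1$. For $\operatorname{Im}k,\operatorname{Im}k'>0$, both decay at $+\infty$. Their Wronskian matrix with their mirror images is $-2i\lambda^2\operatorname{diag}(k,k')$.

So, for $\lambda$ bounded and away from zero, the resolvent kernel is bounded by $C(|k|^{-1}+|k'|^{-1})$. Both $|k|^2$ and $|k'|^2$ are at least $\operatorname{Re}\lambda$. Apply this at $\lambda+\delta\ell$, and use the equation to bound second derivatives:
$$\|\rho(\lambda+\delta\ell-\mathcal A)^{-1}\rho\|_{L^2\to H^2}\le C\delta^{-1/2}\qquad\left(\tfrac14\le|\lambda|\le\Lambda_0,\ \operatorname{Re}\lambda\ge-\delta\ell/2\right).$$
Its product with the bound (16) is $O(\delta^{1/2})$, so (15) is invertible here too. This includes the edges of the continuous spectrum.

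(c) It remains to examine the disc $|\lambda|<\frac14$. On its boundary, (15) and (16) give, in operator norm,
$$(\lambda-\mathcal L)^{-1}=\iota(\lambda-\mathcal A)^{-1}\pi+o(1),\qquad \iota\mathbf b=\left(b\psi,\ \bar b\bar\psi,\ n_1A_\omega(b+\bar b)\right),$$
where $\pi\iota=1$. Write $A_*=A_{\omega_*}$. In the limit, the only spectrum of $\mathcal A$ in the disc is zero. Its generalized eigenspace is spanned by $iA_*$, $\partial_\omega A_*$, $A_*'$ and $iXA_*$ [13].

By contour integration, the spectral subspace of $\mathcal L$ for the disc consists of an even plane and an odd plane. These planes, and the action of $\mathcal L$ on them, converge to those of $\mathcal A$. Each contains an exact null vector $\xi_0$, namely $(iU,0)$ or $\partial_X(U,n)$.

Choose a second real vector $\xi$ in each plane, so that $\mathcal L\xi=\lambda_j\xi+{\rm const}\cdot\xi_0$. Writing $\xi_T=\mathcal L\xi$, we may arrange that
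$$(b,b_T)\to(\partial_\omega A_*,\ iA_*)\quad\text{(even, }j=1),\qquad (b,b_T)\to(iXA_*/2,\ -A_*')\quad\text{(odd, }j=2).$$

To find $\lambda_j$, rewrite the fast parts of (14) as
$$
\begin{aligned}
(h-z_0)u_\perp&=\delta\left[\beta(1-\Pi)(nu+U\tilde n)-Du_\perp+i(u_\perp)_T\right],\\
K\tilde n&=2(1+V)\operatorname{Re}(\bar Uu)+\delta\left[d\tilde n_{XX}-\gamma^{-1}\tilde n_T-|U|^2\tilde n-2(n+\delta\ell)\operatorname{Re}(\bar Uu)\right].
\end{aligned}
$$
Both $\xi$ and $\xi_T$ converge in $L^2$, and $u_\perp$ and $(u_\perp)_T$ tend to zero. The brackets therefore converge in $H^{-2}(\mathbb R_X;L^2(\mathbb R_y))$. Their limits reproduce the linearization of (12), with one additional term from $\tilde n_T$. Consequently the variation of $\mathcal F$ along $\xi$ converges in $H^{-2}$ to

$$\mathcal F_0'(A_*)b-\frac{2c_\tau}{\gamma}A_*\operatorname{Re}(A_*b_T), \tag{17}$$

where $b$ and $b_T$ now denote their limits.

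Equation (11) implies the exact balances of power and momentum,

$$\frac{d}{dT}\int|A|^2=-2\delta\operatorname{Im}\int\bar A\mathcal F,\qquad \frac{d}{dT}\operatorname{Im}\int\bar AA_X=-2\delta\operatorname{Re}\int\bar{\mathcal F}A_X .$$

Linearize them along $\xi$. The symmetry modes change neither power nor momentum, so each left side is $\lambda_j$ times the variation of the corresponding quantity. On the right we may pass to the limit, since $A$ converges in $H^4$ and $\mathcal F$ in $H^2$.

In the even plane the last term of (17) vanishes. Using $\mathcal G(\omega_*)=0$ and $\int A_\omega^2\propto\sqrt\omega$, we get
$$\lambda_1/\delta\to4\omega_*\mathcal G'(\omega_*)=-8\ell_0\omega_*(\omega_*-1).$$

In the odd plane the variation of momentum is $\frac12\int A_*^2$. The terms from $\mathcal F_0$ sum to $\delta\,\mathcal G(\omega_*)\int A_*^2=0$. The last term of (17) equals $(c_\tau/\gamma)A_*(A_*^2)'$, so
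$$\lambda_2/\delta\to-\frac{2\operatorname{Re}c_\tau}{\gamma}\,\frac{\int[(A_*^2)']^2}{\int A_*^2}=-\frac{32\,\omega_*^2\operatorname{Re}c_\tau}{15\gamma R}.$$
Both limits are negative. Returning to the time $t$ gives (9) and the stated spectral bound.

(d) Now fix a small $\delta$. The Gearhart–Prüss theorem states that a strongly continuous semigroup on a Hilbert space decays exponentially if its generator has a uniformly bounded resolvent in $\operatorname{Re}\lambda>0$ [14]. By (b) and (c), it applies on the spectral complement of the two symmetry modes. The decay also holds in $H^2$, which is the domain of $\mathcal L$.

Since $H^2(\mathbb R^2)$ is an algebra, the flow of (10) over a fixed time is smooth near the soliton. After a translation and a phase rotation, every nearby state is the soliton plus a vector $\xi$ in that complement. Choose a time over which the linear flow reduces $\|\xi\|$ by a factor of four. Over this time the nonlinear flow at least halves $\|\xi\|$, after a further symmetry adjustment of size $O(\|\xi\|^2)$. Iterating and summing these adjustments proves property 2).

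At the dark state, carrier perturbations decay at rate $\gamma$. The linear field propagator is the unitary group $e^{it\partial_x^2}$ times $e^{-it(h-\beta\ell\eta^4)}$. The latter decays exponentially, by the bound on $S$ and the Gearhart–Prüss theorem. The nonlinear terms are at least quadratic, so property 3) follows.

For switching, prescribe $E=\chi(t)e^{-i\mu t}E_s$, where $\chi$ passes smoothly from $0$ to $1$ or from $1$ to $0$. Solve the carrier equation, which is now linear, and define $F$ by the field equation. Once $\chi$ is constant, $m$ relaxes exponentially in $H^2$ to its value in the target state. After a finite time the state is in the target's basin of attraction, and $F$ can be turned off. This proves property 4).

Finally, on functions even in $X$ the zero eigenvalue of $\mathcal L$ is algebraically simple. The derivative of the stationary equations with respect to $\mu$ is proportional to its eigenvector, and so complements the range of $\mathcal L$. The implicit function theorem then continues the soliton in $a$ and $q(y)$. The linearizations at the soliton and at the dark state change by small bounded operators, and symmetry keeps both zero eigenvalues in place. The resolvent bounds therefore persist, which proves property 5). ∎

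The construction contains no hidden absorber. Because $m$ is small, $1+m>0$, so the medium is inverted everywhere. Moreover
$$(1-d\nabla^2+|E_s|^2)n_s=(1+m_0)|E_s|^2,$$
so $n_s\ge0$ and the soliton only depletes the gain. The depletion changes the relative amplitudes and phases of the three stripes, and this lowers the loss by more than it lowers the gain. The resulting self-focusing has the right sign for either sign of $a$, so the result applies both below and above the bandgap.

The result has limitations. The soliton is elongated, and it is guided by the pump across the stripes. The pump must be finely adjusted: the offsets $\ell\eta^4$ covered by (7) lie within $\ell_0\eta^4$ of the threshold of the guided mode, and we give no numerical tolerances. Interactions between solitons are not treated. Temperature is not a variable of Eq. (1), although the peak intensity (8), and with it the soliton's own contribution to heating, can be made arbitrarily small.

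In summary, within the standard resonator model optical pumping can replace the holding beam entirely: (i) three pump stripes sustain exponentially stable, switchable bright solitons on a stable dark background, with no absorber or feedback; (ii) this holds for every linewidth enhancement factor and for arbitrarily slow carriers; (iii) the solitons keep one continuous direction of translation, which is the most that any stationary pump allows.

---

[1] L. Spinelli, G. Tissoni, M. Brambilla, F. Prati, L. A. Lugiato, Phys. Rev. A **58**, 2542 (1998); D. Michaelis, U. Peschel, F. Lederer, Phys. Rev. A **56**, R3366 (1997).

[2] V. B. Taranenko, C. O. Weiss, "Spatial solitons in an optically pumped semiconductor microresonator," arXiv:nlin/0204048; V. B. Taranenko, C. O. Weiss, W. Stolz, Opt. Lett. **26**, 1574 (2001).

[3] S. Barland et al., Nature **419**, 699 (2002); S. Barbay et al., Opt. Lett. **31**, 1504 (2006); X. Hachair et al., IEEE J. Sel. Top. Quantum Electron. **12**, 339 (2006).

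[4] Y. Tanguy, T. Ackemann, W. J. Firth, R. Jäger, Phys. Rev. Lett. **100**, 013907 (2008).

[5] M. Bache et al., Appl. Phys. B **81**, 913 (2005); P. Genevet, S. Barland, M. Giudici, J. R. Tredicce, Phys. Rev. Lett. **101**, 123905 (2008).

[6] B. A. Malomed, "Spatial solitons supported by localized gain," arXiv:1408.3579; M. Pieczarka et al., "Observation of gain-pinned dissipative solitons in a microcavity laser," arXiv:1905.08439.

[7] O. I. Utesov et al., "Subcritical bifurcation and on-off bistability in ballistic polariton condensates," arXiv:2608.27823.

[8] H. G. Winful, D. T. Walton, Opt. Lett. **17**, 1688 (1992); B. A. Malomed, H. G. Winful, Phys. Rev. E **53**, 5365 (1996); M. Liertzer et al., Phys. Rev. Lett. **108**, 173901 (2012); "Laser mode bifurcations induced by PT-breaking exceptional points," arXiv:1812.01872; "Exceptional point proximity-driven mode-locking in coupled microresonators," arXiv:2309.05912.

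[9] S. Fauve, O. Thual, Phys. Rev. Lett. **64**, 282 (1990); T. Kapitula, B. Sandstede, Physica D **124**, 58 (1998).

[10] L. Bengel, "Stability of solitary wave solutions in the Lugiato-Lefever equation," arXiv:2312.08205.

[11] V. B. Taranenko, C. O. Weiss, "Spatial semiconductor-resonator solitons," arXiv:nlin/0206029.

[12] G. Pöschl, E. Teller, Z. Phys. **83**, 143 (1933); N. R. Pereira, L. Stenflo, Phys. Fluids **20**, 1733 (1977).

[13] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).

[14] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
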